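# Inverse regression for longitudinal data with informative visit times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverse regression for longitudinal data, like most of sparse functional data analysis, assumes that the visit times are independent of the trajectories. We remove this assumption. Visits follow a Poisson process whose intensity is a latent smooth random function, bounded above and below, with unrestricted dependence on the trajectory and the response. For $n$ subjects with about $m$ visits each, we study the minimax risk for the mean, the covariance and the sliced inverse regression curves. When $m=o(\log n)$, the risk is $\exp\{-(c+o(1))\log n/\log(m^{-1}\log n)\}$ with an explicit constant $c$. A polynomial rate is attainable if and only if $m\gtrsim\log n$. When $m/\log n\to\infty$, the risk is within a factor $n^{o(1)}$ of the optimal rate for independent visits, and it has exactly that order once $m$ exceeds a power of $\log n$. The effective dimension reduction space has the same threshold. It also has the same rates when it lies in the span of leading eigenfunctions.

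## 1. Introduction

A longitudinal covariate is a random function $X$ on an interval, here $[0,1]$, that is measured only when the subject visits. To relate it to a scalar response $Y$ without choosing a regression model, one may suppose that

$$Y=f(\langle\beta_1,X\rangle,\ldots,\langle\beta_k,X\rangle,\varepsilon),\tag{1.1}$$

where $f$ is unknown and $\varepsilon$ is independent of $X$. The span $\mathcal S$ of $\beta_1,\ldots,\beta_k$ in $L_2[0,1]$ is the effective dimension reduction (e.d.r.) space. This paper concerns the estimation of $\mathcal S$, and of the moments of $X$ that determine it, when the visit times depend on $X$ and $Y$ in an unknown way.

Sliced inverse regression [Li (1991)] recovers $\mathcal S$ from $E(X\mid Y)$ and the covariance of $X$. Ferré and Yao (2003) carried it over to fully observed curves, and Chen et al. (2023) obtained the minimax rate in that setting. Jiang, Yu and Wang (2014) treated sparse visits by smoothing the measurements pooled from all subjects; see also the correction by Jiang and Wang (2015) and the method of Yao, Lei and Wu (2015).

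Pooling also underlies the wider theory of sparse functional data [Yao, Müller and Wang (2005), Zhang and Wang (2016)]. For $n$ curves of smoothness $\alpha$, each seen at $m$ random times, Cai and Yuan (2011) showed that the optimal squared error for the mean has order

$$R_n^0=(nm)^{-2\alpha/(2\alpha+1)}+n^{-1}.\tag{1.2}$$

Optimal rates are now also available for covariances, regression slopes and principal components [Gupta and Sriperumbudur (2026), Yan and Yao (2026a, 2026b)].

These results for sparse data require the visit times to be independent of the curves. In observational studies, patients tend to come when they are unwell, and pooled smoothers are then generally inconsistent [see Pullenayegum and Lim (2016) for a review]. There are two main remedies. The first assumes that the visit intensity depends only on observed history, fits a model for it, and weights by its inverse [Lin, Scharfstein and Rosenheck (2004), Sang, Kong and Yang (2022)]. The second allows dependence on unobserved quantities but prescribes its form, through jointly Gaussian latent processes or shared random effects [Diggle, Menezes and Su (2010), Gervini and Baur (2020), Xu et al. (2022), Weaver, Xiao and Lu (2023)]. One could instead reconstruct each curve separately. The resulting bias bound is a power of $1/m$, so this calls for polynomially many visits.

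We keep the Cox process sampling used in much of the second literature and place no model on the dependence. Each subject has a latent intensity function, which may depend on the whole trajectory, on the response and on variables that are never recorded. Theorems 2.1 and 2.2 show that the e.d.r. space can still be estimated consistently with bounded $m$, although no estimator has a polynomial rate. The threshold for polynomial rates is $m\asymp\log n$. For $m\ge(\log n)^{2+1/\alpha}$, the mean, covariance and inverse regression curves can be estimated at exactly the rate (1.2). Theorem 2.3 identifies a loss that persists: for $m=n^{o(1)}$, even the scalar $\int EX(t)\,dt$ has no root-$n$ estimator. To our knowledge, these are the first minimax results for functional data under unrestricted dependence of this kind.

The proofs use polynomial approximation and moment matching, as developed by Lepski, Nemirovski and Spokoiny (1999), Cai and Low (2011) and Wu and Yang (2019). Closest to our sparse regime is Ali (2026), who obtains sharp logarithmic asymptotics for a latent proportion in a bivariate Poisson mixture through Chebyshev approximation of a reciprocal. That problem is a counterpart of ours without a time variable, and the constant in Theorem 2.1(i) arises from the same mechanism.

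The additional difficulty here is that the latent variable is a function. We must estimate a polynomial of growing degree in its point values while paying the variance of a single one-dimensional smoother. We do so by truncating jointly over resolution levels. This idea is familiar from sparse grids and from the estimation of functionals of fixed degree [Kerkyacharian and Picard (1996), Robins et al. (2008)]. Our main technical result, Lemma 2.2, controls the truncation when the degree grows like $\log n$.

Section 2 gives the model, the estimator and the theorems. Section 3 discusses their scope, and the Appendix contains the proofs.

## 2. Main approach and results

Let $\mu$ and $\Gamma$ be the mean and covariance of $X$. We use the same symbol for a kernel and its integral operator. Fix a partition of the real line into nonempty slices $I_1,\ldots,I_H$, where $H>k=\dim\mathcal S$, and define the inverse regression curves

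$$g_q(t)=\operatorname{cov}\{X(t),1(Y\in I_q)\},\qquad q=1,\ldots,H.$$

The usual design condition is that

$$E(\langle u,X\rangle\mid\langle\beta_1,X\rangle,\ldots,\langle\beta_k,X\rangle)\ \text{ is affine in the }k\text{ indices, for every }u\in L_2.\tag{2.1}$$

Under (1.1) and (2.1), there are $\gamma_1,\ldots,\gamma_H\in\mathcal S$ such that

$$g_q=\Gamma\gamma_q\tag{2.2}$$

[Li (1991), Ferré and Yao (2003)]. The task is therefore to recover $\Gamma$ and the $g_q$.

### 2.1. Identifiability under informative visits

Subject $i$ has a trajectory $X_i$, a response $Y_i$ and a positive function $\Lambda_i$. Given these, the visit times $T_{i1},\ldots,T_{iN_i}$ form a Poisson process on $[0,1]$ with intensity $m\Lambda_i(t)$. We observe $Y_i$, the visit times and

$$X_{ij}=X_i(T_{ij})+U_{ij},\qquad j=1,\ldots,N_i.\tag{2.3}$$

The errors $U_{ij}$ are i.i.d., centered and independent of everything else. They may be identically zero. Subjects are i.i.d., and those with no visit remain in the sample. The function $\Lambda_i$ is not observed.

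In this model, the pooled smoothers of the inverse regression function and of the cross-products target

$$\frac{E\{\Lambda(t)X(t)\mid Y\}}{E\{\Lambda(t)\mid Y\}}\qquad\text{and}\qquad\frac{E\{\Lambda(s)\Lambda(t)X(s)X(t)\}}{E\{\Lambda(s)\Lambda(t)\}}.$$

The two distortions need not cancel.

**Example 2.1.** Let $X=A_1e_1+A_2e_2$, where $e_1,e_2$ are orthonormal and $(A_1,A_2)$ is uniform on the unit circle. Let $Y=\pm1$ with $E(Y\mid X)=A_1$, and let $\Lambda\equiv1+YA_2/2$. The e.d.r. direction is $e_1$. The pooled mean targets zero, and the two targets above are proportional to $(2,1)'$ and $\left(\begin{smallmatrix}17&4\\4&19\end{smallmatrix}\right)$ in this basis. They yield the direction $34e_1+9e_2$, whatever the value of $m$.

The correct direction can nevertheless be recovered. For one subject, put $G=X\Lambda$ and define the random measure

$$\pi(du,dz)=\Lambda(u)\,du\;P\{X(u)+U\in dz\mid X\}.$$

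Write $\pi(f)=\int f\,d\pi$. For a bounded function $K$,

$$\pi\{K(u)\}=\int K\Lambda,\qquad \pi\{zK(u)\}=\int KG.\tag{2.4}$$

**Proposition 2.1.** *Suppose that $X$ and $\Lambda$ have continuous paths and $\Lambda>0$. For each $m>0$, the law of one subject's data determines the joint law of $(X,Y,\Lambda)$.*

This follows directly from a classical uniqueness theorem for Cox processes. It gives no rate, because it uses subjects with arbitrarily many visits.

### 2.2. The methodology

We estimate the moments

$$M_d^\psi(\mathbf t)=E\{\psi(Y)X(t_1)\cdots X(t_d)\},\qquad \mathbf t=(t_1,\ldots,t_d),\quad|\psi|\le1.$$

Only $d=1,2$ are needed for (2.2). Suppose that $0<a\le\Lambda\le b$, with $a<b$, and set

$$\rho=\frac{\sqrt b+\sqrt a}{\sqrt b-\sqrt a}.$$

The procedure has a bandwidth $h$, with $1/h$ an integer, a degree $L\ge1$ and a depth $D\ge1$. Steps 1–3 concern one subject and one point $\mathbf t$.

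**1. Polynomial approximation of $X=G/\Lambda$.** Let $\mathsf T_l$ be the Chebyshev polynomials and $\tilde\lambda=(a+b-2\lambda)/(b-a)$. Their generating function gives

$$\frac1\lambda=\sum_{l\ge0}p_l(\lambda)\quad\text{on }[a,b],\qquad p_0=\frac1{\sqrt{ab}},\quad p_l(\lambda)=\frac{2\rho^{-l}\,\mathsf T_l(\tilde\lambda)}{\sqrt{ab}}\quad(l\ge1).$$

Define a polynomial of degree at most $L+d$ in $2d$ variables by

$$\Phi(y_1,\ldots,y_d,\lambda_1,\ldots,\lambda_d)=y_1\cdots y_d\sum_{l_1+\cdots+l_d\le L}\ \prod_{i=1}^dp_{l_i}(\lambda_i).$$

At $x=(G(t_1),\ldots,G(t_d),\Lambda(t_1),\ldots,\Lambda(t_d))$, it approximates $X(t_1)\cdots X(t_d)$.

**2. Truncation over resolution levels.** Let $P_j$ be the orthogonal projection onto piecewise polynomials of degree less than $\alpha$ on the regular partition of mesh $h2^{-j}$. Put $Q_0=P_0$ and $Q_j=P_j-P_{j-1}$, and let $K_j$ be the kernel of $Q_j$. Define $x_j$ like $x$, with $Q_jG$ and $Q_j\Lambda$ in place of $G$ and $\Lambda$. Let $\Phi_l$ be the coefficient of $z^l$ in $\Phi(x_0+zx_1+\cdots+z^lx_l)$, and set

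$$F(x_0,\ldots,x_D)=\sum_{l=0}^D\Phi_l.\tag{2.5}$$

Thus a monomial is kept when the sum of the levels of its factors is at most $D$.

**3. Unbiased estimation of $F$.** By (2.4), each coordinate of $x_j$ equals $\pi(f)$ for a known function $f(u,z)$, either $K_j(t_i,u)$ or $zK_j(t_i,u)$. Expand $F$ into monomials. For subject $i$, replace each monomial $\pi(f_1)\cdots\pi(f_r)$ by

$$m^{-r}\sum_{j_1,\ldots,j_r\ \mathrm{distinct}}\ \prod_{l=1}^rf_l(T_{ij_l},X_{ij_l}).\tag{2.6}$$

Call the result $\hat F_i(\mathbf t)$.

**4. Estimation of $\mu$, $\Gamma$ and $g_q$.** Put $\hat M_d^\psi=n^{-1}\sum_i\psi(Y_i)\hat F_i$. Let $\hat\mu$ be $\hat M_1^1$ truncated to $[-B,B]$, with $B$ as in Section 2.3. With $\psi_q=1_{I_q}$, define

$$\hat\Gamma=\hat M_2^1-\hat\mu\otimes\hat\mu,\qquad\hat g_q=\hat M_1^{\psi_q}-\hat\mu\,n^{-1}\sum_i\psi_q(Y_i).$$

The kernel $\hat\Gamma$ is symmetric by construction.

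**5. Estimation of the e.d.r. space.** Choose $\kappa>0$, let $\varphi(\xi)=1/\max(\xi,\kappa)$, and put $\hat\gamma_q=\varphi(\hat\Gamma)\hat g_q$. The estimate $\hat{\mathcal S}$ is spanned by $k$ leading eigenfunctions of $\sum_q\hat\gamma_q\otimes\hat\gamma_q$.

**Remark 2.1.** A factor from level $j$ has size proportional to $2^{-\alpha j}$ and estimation variance proportional to $2^j$. Both the size and the variance of a monomial are therefore governed by the sum of its levels. This is why (2.5) has the bias–variance balance of a one-dimensional smoother. Resolving every factor to level $D$ would give a variance bound containing $2^{DL}$ instead of $2^D$.

### 2.3. Asymptotic properties

Let $\|\cdot\|$ denote the $L_2$ norm of a function or kernel. For $\alpha>0$, the Hölder norm $\|f\|_{C^\alpha}$ is the sum of the sup norms of the derivatives up to order $r=\lceil\alpha\rceil-1$ and the $(\alpha-r)$-Hölder constant of $f^{(r)}$. Let $(\xi_j,\phi_j)$ be a complete orthonormal eigensystem of $\Gamma$.

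Fix a constant $B\ge1$. For the lower bounds, $B$ must exceed a constant depending on $a,b,\alpha,k,H$. The assumptions are as follows.

- **(A.1)** The data follow the model of Section 2.1, with $m=m(n)\ge1$ and $EU_{ij}^2\le B$.
- **(A.2)** Almost surely, $a\le\Lambda\le b$ and $\|\Lambda\|_{C^\alpha}\le B$.
- **(A.3)** $E\|X\|_{C^\alpha}^4\le B$.
- **(A.4)** Conditions (1.1) and (2.1) hold, and $\sum_q\gamma_q\otimes\gamma_q$ has $k$ eigenvalues in $[1/B,B]$.
- **(A.5)** For a given $\nu\in(0,\infty]$, every unit vector $\beta\in\mathcal S$ satisfies
$$\sum_{j:\,\xi_j<\kappa}\langle\beta,\phi_j\rangle^2\le(B\kappa)^{2\nu},\qquad0<\kappa\le1/B.$$
For $\nu=\infty$, the right-hand side is read as zero.

None of these restricts the dependence between $\Lambda$ and $(X,Y)$. Assumption (A.4) includes the usual coverage condition. Assumption (A.5) makes $\Gamma$ injective on $\mathcal S$, so the $\gamma_q$ are unique.

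The case $\nu=\infty$ says that $\mathcal S$ lies in the span of the eigenfunctions with eigenvalues at least $1/B$; the rank of $\Gamma$ may still be infinite. Finite $\nu$ covers the ill-posed setting of Jiang and Wang (2015). There $\xi_j\gtrsim j^{-\alpha_1}$ and the standardized directions have coefficients $O(j^{-\alpha_2})$, which gives $\nu=(2\alpha_2-\alpha_1-1)/(2\alpha_1)$.

Below, $c$ and $C$ denote positive constants that do not depend on $n,m,h,L,D$ or $\mathbf t$. We write $E'$ for expectation given one subject's $(X,Y,\Lambda)$, and we drop the index $i$. The first lemma is a form of the Poisson Fock space isometry [see Last and Penrose (2011)].

**Lemma 2.1.** *Assume (A.1), with $X$ and $\Lambda$ having bounded paths. Attach to each coordinate $\pi(f)$ of $x_0,\ldots,x_D$ a centered complex Gaussian variable $\zeta_f$, jointly Gaussian with $E'\zeta_f\bar\zeta_g=\pi(fg)/m$ and $E'\zeta_f\zeta_g=0$. Collect these variables into vectors $\zeta_0,\ldots,\zeta_D$. Then*

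$$E'\hat F=F(x_0,\ldots,x_D),\qquad E'\hat F^2=E'|F(x_0+\zeta_0,\ldots,x_D+\zeta_D)|^2.$$

The variance can thus be bounded through the size of $\Phi$ at complex arguments.

**Lemma 2.2.** *Assume (A.1), $a\le\Lambda\le b$ and $X,\Lambda\in C^\alpha$. Put*

$$W=1+\|X\|_{C^\alpha},\qquad\theta=(1+\|\Lambda\|_{C^\alpha})h^\alpha,\qquad v=(mh)^{-1/2}.$$

*There are constants $c_0,C>0$, depending only on $a,b,B,\alpha,d$, for which the following hold at every $\mathbf t$.*

*(a) If $\theta\le c_0$, then*
$$|E'\hat F-X(t_1)\cdots X(t_d)|\le CW^d\{L^d\rho^{-L}+\theta\,2^{-\alpha D}e^{CD\theta}\}.$$

*(b) Without further conditions,*
$$(E'\hat F^2)^{1/2}\le W^d\,2^D\{C(1+Lv^2)\}^{(L+d)/2}.$$

*(c) If $\theta\le c_0$ and $Lv^2\le c_0$, then*
$$(E'\hat F^2)^{1/2}\le CW^d\big[1+(\theta+v)2^{D/2}\exp\{C(D\theta+D^2v^2)\}\big].$$

Let $\Pi$ and $\hat\Pi$ be the orthogonal projections onto $\mathcal S$ and $\hat{\mathcal S}$.

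**Lemma 2.3.** *Under (A.4) and (A.5), for $0<\kappa\le1/B$,*

$$\|\hat\Pi-\Pi\|_{\rm op}^2\le C\kappa^{-2}\Big(\|\hat\Gamma-\Gamma\|^2+\sum_q\|\hat g_q-g_q\|^2\Big)+C(B\kappa)^{2\nu},$$

*where the last term is zero if $\nu=\infty$.*

Let $\mathcal P$ be the class of laws satisfying (A.1)–(A.3), and let $\mathcal P_\nu$ be the subclass that also satisfies (A.4) and (A.5). The minimax risk of a target is the infimum, over all estimators, of the maximal expected squared error.

**Theorem 2.1.** *Let $R_n$ be the minimax $L_2$ risk for any one of $\mu$, $\Gamma$ and $(g_1,\ldots,g_H)$, over $\mathcal P$ or over any $\mathcal P_\nu$.*

*(i) If $m/\log n\to0$, then*
$$R_n=\exp\Big\{-(2\log\rho+o(1))\,\frac{\log n}{\log(m^{-1}\log n)}\Big\}.$$

*(ii) $R_n=O(n^{-c})$ for some $c>0$ if and only if $\liminf m/\log n>0$.*

*(iii) If $m/\log n\to\infty$, then $cR_n^0\le R_n\le n^{o(1)}R_n^0$.*

*(iv) If $m\ge(\log n)^{2+1/\alpha}$, then*
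$$R_n\asymp(nm)^{-2\alpha/(2\alpha+1)}+n^{-1}.$$

*The estimators of Section 2.2 attain all the upper bounds.*

The lower bound $cR_n^0$ holds even when $\Lambda$ is a known constant. In regime (iv), therefore, an unknown informative visit process costs only a constant factor.

**Theorem 2.2.** *Let $R_n(\nu)$ be the minimax risk for $\mathcal S$ over $\mathcal P_\nu$, with loss $\|\hat\Pi-\Pi\|_{\rm op}^2$. Statements (i)–(iv) of Theorem 2.1 hold for $R_n(\infty)$. For finite $\nu$,*

$$R_n(\infty)\le R_n(\nu)\le Cr_n^{\nu/(\nu+1)},$$

*where $r_n$ is the upper bound for the risk of $(\hat\Gamma,\hat g_1,\ldots,\hat g_H)$ in Theorem 2.1. In particular, for every $\nu>0$, the e.d.r. space is uniformly consistently estimable with bounded $m$. It is estimable at a polynomial rate if and only if $\liminf m/\log n>0$.*

A basic example has $X$ Gaussian with paths in $C^\alpha$ and $\Lambda(t)=\lambda(t,X(t),Y)$. Suppose that the unknown function $\lambda$ takes values in $[a,b]$ and has bounded derivatives up to order $\lceil\alpha\rceil$ in its first two arguments. Then $\|\Lambda\|_{C^\alpha}\le CW^{\lceil\alpha\rceil}$, but this norm need not be bounded. By Fernique's theorem, the next result covers the example with $\tau=2/\lceil\alpha\rceil$.

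**Corollary 2.1.** *Replace the Hölder bound in (A.2) by $P(\|\Lambda\|_{C^\alpha}>y)\le B\exp(-y^\tau/B)$ for all $y>0$, where $\tau>0$. Suppose also that $E\|X\|^8_{C^\alpha}\le B$. Then the upper bounds of Theorems 2.1 and 2.2 for regime (iv) hold whenever $m\ge(\log n)^{(2+1/\alpha)(1+1/\tau)}$.*

The last theorem shows that extra smoothness of $X$ cannot replace smoothness of $\Lambda$. It also shows that averaging over time does not improve the exponent.

**Theorem 2.3.** *Assume (A.1), (A.2) and $E\|X\|^4_{C^{\alpha'}}\le B$ for a fixed $\alpha'\ge\alpha$. If $m=n^{o(1)}$, the minimax risk for $\int_0^1\mu$ is at least $n^{-2\alpha/(2\alpha+1)-o(1)}$. If also $m/\log n\to\infty$, the minimax risks for both $\mu$ and $\int_0^1\mu$ equal $n^{-2\alpha/(2\alpha+1)+o(1)}$.*

By contrast, when $\Lambda\equiv a$, the estimator $(nma)^{-1}\sum_{i,j}X_{ij}$ of $\int\mu$ has risk $O(1/n)$ for every $m\ge1$.

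## 3. Concluding remarks

Under Cox sampling, inverse regression needs no model linking the visits to the trajectories. With a bounded expected number of visits, the cost of doing without such a model is severe: the risk is $n^{-(2\log\rho+o(1))/\log\log n}$. With a polylogarithmic number, the usual $L_2$ rates return.

The conditional Poisson assumption cannot simply be deleted. If visits are capped by binomial sampling, the e.d.r. space is not identifiable; see Remark A.1. Our model also does not include appointments scheduled in response to earlier recorded measurements, which is the setting of inverse intensity weighting.

We have not determined the exact exponent when $m\asymp\log n$, or the exact exponent for the e.d.r. space when $\nu$ is finite. The estimator uses $k$, $m$ and the constants of the class. Data-driven tuning and efficient computation of (2.6) remain to be studied.

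## Appendix: Proofs

**Proof of Proposition 2.1.** Given $(X,Y,\Lambda)$, the marking theorem shows that the pairs $(T_j,X_j)$ form a Poisson process with mean measure $m\pi$. Conditionally on any event $\{Y\in I\}$ of positive probability, they therefore form a Cox process directed by $m\pi$. The law of a Cox process determines the law of its directing measure [Kallenberg (2002), Chapter 12]. Hence the joint law of $(Y,\pi)$ is determined. By (2.4) and continuity, $\pi$ determines $\Lambda$, $G$ and $X=G/\Lambda$. ∎

**Proof of Lemma 2.1.** The $r$th factorial moment measure of the marked Poisson process is $(m\pi)^{\otimes r}$. Thus (2.6) has conditional mean $\prod_l\pi(f_l)$, which proves the first identity.

For the second, consider the product of the statistics (2.6) associated with $(f_1,\ldots,f_r)$ and $(g_1,\ldots,g_{r'})$. Group its terms according to which visits appear in both tuples. The groups are indexed by partial matchings $\mathcal M$ between the two lists of functions. The expectation of the product is therefore

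$$\sum_{\mathcal M}\ \prod_{(i,j)\in\mathcal M}\frac{\pi(f_ig_j)}m\prod_{i\ \rm unmatched}\pi(f_i)\prod_{j\ \rm unmatched}\pi(g_j).$$

All integrals converge because $\pi$ is finite and the functions belong to $L_2(\pi)$. By Wick's formula, this sum equals

$$E'\prod_i\{\pi(f_i)+\zeta_{f_i}\}\prod_j\{\pi(g_j)+\bar\zeta_{g_j}\}.$$

Since $F$ has real coefficients, bilinearity completes the proof. ∎

**Proof of Lemma 2.2.** Divide the coordinates associated with $G$ by $W$. This divides $\Phi$, $F$ and $\hat F$ by $W^d$, so it suffices to prove the bounds for the rescaled quantities. In this proof, $|\cdot|$ is the maximum norm on $\mathbb C^{2d}$ and $\|Z\|_p=(E'|Z|^p)^{1/p}$.

*Step 1: Preliminary bounds.* Rescaling the polynomial projection on one interval and using Taylor's theorem gives

$$\|P_jf\|_\infty\le C\|f\|_\infty,\quad\|f-P_jf\|_\infty\le C\|f\|_{C^\alpha}(h2^{-j})^\alpha,\quad\sup_t\int K_j(t,u)^2du\le C2^j/h.$$

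Also $\|G\|_{C^\alpha}\le C\|X\|_{C^\alpha}\|\Lambda\|_{C^\alpha}$, and $\pi\{z^2K(u)^2\}\le b(\|X\|_\infty^2+B)\int K^2$. Consequently $|x|\le C$ and $|x_j|\le C$ for all $j$, and

$$|x_0-x|\le C\theta,\qquad|x_j|\le C\theta2^{-\alpha j}\ \ (j\ge1),\qquad\|\zeta_j\|_p\le C\sqrt p\,2^{j/2}v\ \ (j\ge0,\ p\ge1).\tag{A1}$$

Moreover, $x=\sum_jx_j$.

Inside the ellipse with foci $\pm1$ and semiaxis sum $\rho^{1/2}$, we have $|\mathsf T_l|\le\rho^{l/2}$. So there is $\delta\in(0,1]$, depending only on $a,b$, such that $|p_l|\le C\rho^{-l/2}$ on the complex $\delta$-neighborhood of $[a,b]$. It follows that $|\Phi(x+w)|\le C$ for $|w|\le\delta$, uniformly in $L$.

By the maximum principle, a polynomial of degree $N$ bounded by $C$ on the unit disc is bounded by $C|z|^N$ outside it. Applying this along complex lines through $x$ gives

$$|\Phi(x+w)|\le C\max(1,|w|/\delta)^{L+d},\qquad w\in\mathbb C^{2d}.\tag{A2}$$

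Put $S(w_0)=\max(1,2|w_0-x|/\delta)^{L+d}$. By (A2), $|\Phi|\le CS(w_0)$ on the polydisc of radius $\delta/2$ about $w_0$. For arbitrary arguments $w_0,w_1,\ldots$ and $l\ge1$, Taylor's formula reads

$$\Phi_l(w_0,\ldots,w_l)=\sum_{r=1}^l\ \sum_{\substack{j_1+\cdots+j_r=l\\ j_i\ge1}}\frac1{r!}\nabla^r\Phi(w_0)[w_{j_1},\ldots,w_{j_r}].$$

Cauchy's inequality bounds each of the $(2d)^r$ partial derivatives of order $r$ by $C\,r!\,(2/\delta)^rS(w_0)$. Hence $|\Phi_0|\le CS(w_0)$ and

$$|\Phi_l(w_0,\ldots,w_l)|\le S(w_0)\sum_{r=1}^lC^r\sum_{j_1+\cdots+j_r=l}\ \prod_{i=1}^r|w_{j_i}|.\tag{A3}$$

The inner sum has $\binom{l-1}{r-1}$ terms.

*Step 2: The bias.* For small $c_0$, we have $|x_0-x|\le\delta/4$, so $S(x_0)=1$. By (A1) and (A3),

$$|\Phi_l(x_0,\ldots,x_l)|\le2^{-\alpha l}\sum_{r=1}^l\binom{l-1}{r-1}(C\theta)^r=C\theta(1+C\theta)^{l-1}2^{-\alpha l}.$$

Decrease $c_0$ so that $1+Cc_0\le2^{\alpha/2}$. Absolute convergence gives $\sum_l\Phi_l=\Phi(x)$, and summing over $l>D$ yields

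$$|F-\Phi(x)|\le C\theta2^{-\alpha D}e^{CD\theta}.$$

On $[a,b]$ we have $|p_l|\le C\rho^{-l}$. Therefore $\Phi(x)$ differs from $W^{-d}\prod_iX(t_i)$ by at most $C\sum_{l>L}(l+1)^{d-1}\rho^{-l}\le CL^d\rho^{-L}$. With Lemma 2.1, this proves (a).

*Step 3: The general variance bound.* Put $w_j=x_j+\zeta_j$. For $l\le D$, $\Phi_l(w_0,\ldots,w_l)$ is the coefficient of $z^l$ in $\Phi(\sum_{j\le D}z^jw_j)$. On $|z|=1/2$, the argument of $\Phi$ lies within

$$Z=C+\sum_{j\le D}2^{-j}|\zeta_j|$$

of $x$. Cauchy's inequality on this circle and (A2) give

$$|F(w_0,\ldots,w_D)|\le C2^D(1+Z/\delta)^{L+d}.$$

By (A1) and Minkowski's inequality, $\|Z\|_{2(L+d)}\le C(1+v\sqrt L)$. Lemma 2.1 now gives (b).

*Step 4: The refined variance bound.* Since $|x_0-x|\le\delta/4$, we have $S(w_0)\le\max(1,4|\zeta_0|/\delta)^{L+d}$. Thus, for small $c_0$,

$$E'S(w_0)^4\le1+(CLv^2)^{2(L+d)}\le2.$$

In particular, $\|\Phi_0(w_0)\|_2\le C$. For $j\ge1$, (A1) gives $\|w_j\|_{4r}\le C2^{j/2}(\theta+v\sqrt r)$. Apply Hölder's inequality to each term of (A3). For $1\le l\le D$,

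$$\begin{aligned}\|\Phi_l(w_0,\ldots,w_l)\|_2&\le2^{l/2}\sum_{r\ge1}\frac{D^{r-1}}{(r-1)!}\,C^r(\theta+v\sqrt r)^r\\&\le C2^{l/2}(\theta+v)\sum_{i\ge0}\Big\{\frac{(CD\theta)^i}{i!}+\frac{(CDv)^i}{\sqrt{i!}}\Big\}.\end{aligned}$$

The second line uses $i=r-1$ and $(i+1)^i\le e^i\,i!$. By the Cauchy–Schwarz inequality, $\sum_iy^i/\sqrt{i!}\le\sqrt2e^{y^2}$. Summing over $l\le D$ and using Lemma 2.1 proves (c). ∎

**Proof of Lemma 2.3.** Let $\chi(\xi)=1-\xi\varphi(\xi)=(1-\xi/\kappa)_+$, which has Lipschitz constant $1/\kappa$. If $(\hat\xi_i,\hat\phi_i)$ is a complete eigensystem of $\hat\Gamma$, then

$$\|\chi(\hat\Gamma)-\chi(\Gamma)\|_{\rm HS}^2=\sum_{i,j}\{\chi(\hat\xi_i)-\chi(\xi_j)\}^2\langle\hat\phi_i,\phi_j\rangle^2\le\kappa^{-2}\|\hat\Gamma-\Gamma\|^2.$$

We have $\hat\gamma_q-\gamma_q=\varphi(\hat\Gamma)(\hat g_q-\hat\Gamma\gamma_q)-\chi(\hat\Gamma)\gamma_q$. Using (2.2), (A.5) and $\|\gamma_q\|\le\sqrt B$, we obtain

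$$\|\hat\gamma_q-\gamma_q\|\le\kappa^{-1}\big(\|\hat g_q-g_q\|+2\sqrt B\|\hat\Gamma-\Gamma\|\big)+\sqrt B(B\kappa)^\nu.$$

Let $J,\hat J:\mathbb R^H\to L_2$ have columns $\gamma_q$ and $\hat\gamma_q$. The operator $J$ has range $\mathcal S$, and its $k$th singular value is at least $B^{-1/2}$. Since $\hat\Pi\hat J$ is a best approximation to $\hat J$ of rank at most $k$, we have $\|(I-\hat\Pi)\hat J\|_{\rm op}\le\|\hat J-J\|_{\rm op}$. The two projections have equal rank, so

$$\|\hat\Pi-\Pi\|_{\rm op}=\|(I-\hat\Pi)\Pi\|_{\rm op}\le\sqrt B\|(I-\hat\Pi)J\|_{\rm op}\le2\sqrt B\|\hat J-J\|_{\rm op}.$$

The last two displays prove the lemma. ∎

The lower bounds use the following classical consequence of Chebyshev alternation.

**Lemma A.1.** *For $0<a<b$ and $L\ge1$, there is a finitely supported signed measure $\sigma$ on $[a,b]$ such that $|\sigma|$ is a probability measure and*

$$\int\lambda^l\,d\sigma=0\quad(1\le l\le L),\qquad\sigma_0:=\int d\sigma\ge\rho^{-L}.$$

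*Proof.* Let $\lambda_0<\cdots<\lambda_L$ be the points of $[a,b]$ at which $\mathsf T_L(\tilde\lambda_i)=(-1)^i$, and let $\ell_i$ be their Lagrange polynomials. Then $\sum_i\ell_i(0)p(\lambda_i)=p(0)$ for every polynomial $p$ of degree at most $L$. The sign of $\ell_i(0)$ is $(-1)^i$. Taking $p(\lambda)=\mathsf T_L(\tilde\lambda)$ therefore gives

$$\sum_i|\ell_i(0)|=\mathsf T_L\Big(\frac{a+b}{b-a}\Big)=\frac{\rho^L+\rho^{-L}}2\le\rho^L.$$

Give $\lambda_i$ the mass $\ell_i(0)/\sum_j|\ell_j(0)|$. ∎

**Proof of Theorems 2.1 and 2.2.** We prove the upper bounds for the moments over $\mathcal P$. All lower bounds are proved within $\mathcal P_\infty$, which is contained in every class under consideration.

*Step 1: Upper bounds in (i) and (ii).* For $d\le2$, independence of the subjects gives

$$E\{\hat M_d^\psi(\mathbf t)-M_d^\psi(\mathbf t)\}^2\le\Big\{E\Big|E'\hat F-\prod_iX(t_i)\Big|\Big\}^2+n^{-1}E\hat F^2.\tag{A4}$$

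Both $\mu$ and $\hat\mu$ are bounded by $B$. A uniform bound on (A4) therefore bounds the risks of $\hat\mu$, $\hat\Gamma$ and $\hat g_q$, up to a constant factor and an additive $O(1/n)$.

Take $h$ to be a constant so small that $\theta\le c_0$ and $e^{C\theta}\le2^{\alpha/2}$ in Lemma 2.2(a). Take $D=\lceil2\alpha^{-1}L\log_2\rho\rceil$. By Lemma 2.2(a), (b) and assumption (A.3), the right-hand side of (A4) is at most

$$CL^4\rho^{-2L}+n^{-1}\{C(1+L/m)\}^{L+2}.\tag{A5}$$

Suppose that $u=m^{-1}\log n\to\infty$, and put $L_*=\log n/\log u$. Then $L_*\to\infty$, $L_*=o(\log n)$ and $L_*/m=u/\log u$. Hence, for fixed $C,c>0$,

$$L\sim cL_*\quad\Longrightarrow\quad(CL/m)^L=n^{c+o(1)}.\tag{A6}$$

With $L=\lfloor(1-\epsilon)L_*\rfloor$, the second term of (A5) is $n^{-\epsilon+o(1)}$ and is negligible compared with the first. Letting $\epsilon$ decrease to zero sufficiently slowly gives the upper bound in (i).

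If $m\ge c\log n$, take $L=\lfloor c'\log n\rfloor$ with $c'>0$ small. Both terms of (A5) are then bounded by negative powers of $n$. This proves sufficiency in (ii).

*Step 2: Upper bounds in (iii) and (iv).* Put $\ell=\log n$ in case (iii) and $\ell=1$ in case (iv). Choose

$$1/h=\lceil(m/\ell)^{1/(2\alpha+1)}\rceil,\qquad D=\Big\lceil\frac{\log_2n}{2\alpha+1}\Big\rceil,\qquad L=\Big\lceil\frac{\log n}{\log\rho}\Big\rceil.$$

Let $\eta=(\ell/m)^{\alpha/(2\alpha+1)}$. Then $\theta\le C\eta$ and $v^2\le C\eta^2/\ell$. In case (iii) we have $\eta\to0$, and in case (iv) we have $\eta\le1/\log n$. In both cases, $\theta\to0$ and $Lv^2\to0$. Lemma 2.2(a) and (c) bound (A4) by

$$\frac Cn+C\eta^2n^{-2\alpha/(2\alpha+1)}\exp\Big\{C\Big(\eta\log n+\frac{\eta^2\log^2n}\ell\Big)\Big\}.$$

This is at most $n^{o(1)}R_n^0$ in case (iii) and at most $CR_n^0$ in case (iv).

The upper bounds for $\mathcal S$ now follow from Lemma 2.3. Take $\kappa=1/B$ if $\nu=\infty$, and $\kappa\asymp r_n^{1/(2\nu+2)}$ otherwise.

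*Step 3: A family of index models.* Let $e_0,\ldots,e_{k+1}$ be the orthonormal Legendre polynomials on $[0,1]$. Choose $y_q\in I_q$. Choose vectors $v_1,\ldots,v_H$ that span $\mathbb R^k$, sum to zero and have Euclidean norm at most $1/2$.

For $|\omega|\le1/4$, define a law $\mathsf P_\omega$ of $(X,Y)$ as follows. Let $(A_1,\ldots,A_{k+1})$ be uniform on the unit sphere, and let $A_0$ be an independent Bernoulli variable with mean $(1+\omega)/4$. Put

$$X=\sum_{l=0}^{k+1}A_le_l,\qquad V_\omega=(A_1\cos\omega+A_{k+1}\sin\omega,A_2,\ldots,A_k)',$$

$$P(Y=y_q\mid X)=(1+v_q'V_\omega)/H.$$

Model (1.1) holds with $\beta_1=e_1\cos\omega+e_{k+1}\sin\omega$ and $\beta_l=e_l$ for $2\le l\le k$. Spherical symmetry gives (2.1). On $\mathcal S$, the operator $\Gamma$ is multiplication by $1/(k+1)$, and $\gamma_q=H^{-1}\sum_lv_{ql}\beta_l$. So assumptions (A.3)–(A.5) hold with $\nu=\infty$ when $B$ is large.

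Three properties follow directly from these formulas. First, $Y$ is uniform on $\{y_1,\ldots,y_H\}$ for every $\omega$. Second, each of $\mu$, $\Gamma$, $(g_q)_q$ and $\Pi$ differs by at least $c|\omega|$ between $\mathsf P_\omega$ and $\mathsf P_{-\omega}$. For $\mu$ and $\Gamma$, the difference comes from the mean and variance of $A_0$; for the other two, it comes from $\beta_1$. Third, the density $f_\omega=d\mathsf P_\omega/d\mathsf P_0$ lies between $(1-|\omega|)^2$ and $(1+|\omega|)^2$. In particular,

$$|f_\omega-f_{-\omega}|\le6|\omega|(f_\omega+f_{-\omega}).\tag{A7}$$

*Step 4: Lower bounds in (i) and (ii).* Take $\sigma$ from Lemma A.1 and set $\omega=\sigma_0/6$. Let $\Lambda\equiv\lambda$ be constant in time, and give $(X,Y,\lambda)$ one of the two laws

$$\mathsf Q_\pm=\frac{\mathsf P_\omega+\mathsf P_{-\omega}}2\otimes|\sigma|\ \pm\ \frac{\mathsf P_\omega-\mathsf P_{-\omega}}{2\sigma_0}\otimes\sigma.$$

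By (A7), these are probability measures. Their $(X,Y)$-marginals are exactly $\mathsf P_{\pm\omega}$. With a common error law, both therefore belong to $\mathcal P_\infty$.

Given $N=j$, the visit times are uniform, and their law does not involve $\lambda$. On $\{N=j\}$, the difference between the two laws of one subject's data is thus the image of $(\mathsf P_\omega-\mathsf P_{-\omega})/\sigma_0$ under a Markov kernel, multiplied by

$$\Delta_j=\int e^{-m\lambda}\frac{(m\lambda)^j}{j!}\,d\sigma(\lambda).$$

By (A7), that image has total variation norm at most $2$. For $j=0$ it vanishes, since only $Y$ is observed. For $j\ge1$, expand the exponential. The measure $\sigma$ annihilates all the resulting powers up to degree $L$, so for $L\ge4emb$,

$$\sum_{j\ge1}|\Delta_j|\le\sum_{i+j>L}\frac{(mb)^{i+j}}{i!\,j!}=\sum_{l>L}\frac{(2mb)^l}{l!}\le\Big(\frac{2emb}L\Big)^L.$$

In regime (i), take $L=\lceil(1+\epsilon)L_*\rceil$. By (A6), the last bound is $o(1/n)$. The total variation distance between the laws of the whole sample therefore tends to zero. Le Cam's two-point inequality [Tsybakov (2009), Theorem 2.2] gives risk at least $c\sigma_0^2\ge c\rho^{-2L}$ for all four targets. Since $\epsilon>0$ is arbitrary, (i) follows.

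If $\liminf m/\log n=0$, the same argument along a subsequence excludes every polynomial rate. This completes (ii).

*Step 5: Lower bounds in (iii) and (iv).* Let $\Lambda\equiv a$ and $U_{ij}\sim N(0,1)$. By (A7), the squared Hellinger distance between $\mathsf P_\omega$ and $\mathsf P_{-\omega}$ is $O(\omega^2)$. Taking $\omega=c/\sqrt n$ gives the lower bound $c/n$.

For the other term, take a nonzero smooth function $\varphi_0$, compactly supported in $(0,1)$ and orthogonal to the polynomials of degree at most $k$. For $s\in\{0,1\}^K$, put

$$u_s(t)=c_1K^{-\alpha}\sum_{j=1}^Ks_j\varphi_0(Kt-j+1),\qquad X=u_s+A_1(e_1+u_s)+\sum_{l=2}^kA_le_l.$$

Generate $Y$ from $V_0$ as in Step 3. Each $u_s$ is orthogonal to $e_1,\ldots,e_k$, and $\mathcal S=\operatorname{span}(e_1+u_s,e_2,\ldots,e_k)$ is the range of $\Gamma$. The nonzero eigenvalues of $\Gamma$ are at least $1/(k+1)$, and $X$ is an affine function of the indices. Moreover,

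$$\gamma_q=H^{-1}\Big\{v_{q1}\frac{e_1+u_s}{\|e_1+u_s\|^2}+\sum_{l=2}^kv_{ql}e_l\Big\}.$$

These laws thus belong to $\mathcal P_\infty$ for small $c_1$.

Between $s$ and $s'$, each target changes by at least $c\|u_s-u_{s'}\|$. For $\mu$ and $(g_q)_q$ this is immediate. For $\Gamma$, use $\Gamma e_1=(e_1+u_s)/(k+1)$. For $\Pi$, the distance from $e_1+u_s$ to the space associated with $s'$ is at least $\|u_s-u_{s'}\|/(1+\|u_{s'}\|^2)^{1/2}$.

Revealing the $A_l$ can only increase the Kullback–Leibler divergence between the sample laws. That divergence is therefore at most

$$2nma\|u_s-u_{s'}\|^2\le Cc_1^2nmK^{-2\alpha}.$$

The Varshamov–Gilbert lemma supplies at least $2^{K/8}$ vectors $s$ at mutual Hamming distance at least $K/8$. Take $K=\lceil(nm)^{1/(2\alpha+1)}\rceil$ and $c_1$ small. Fano's inequality [Tsybakov (2009), Chapter 2] gives risk at least $cK^{-2\alpha}$. Together with the bound $c/n$, this gives $cR_n^0$. ∎

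**Remark A.1.** In Step 4, suppose instead that $N$ given $\lambda$ is binomial with parameters $L$ and $\lambda/b$. For $j\ge1$, $P(N=j\mid\lambda)$ is a polynomial of degree at most $L$ with no constant term, so $\sigma$ annihilates it. The two data laws then coincide, although their e.d.r. spaces differ.

**Proof of Corollary 2.1.** Use the tuning of Step 2 with $\ell=1$. Now $\eta\le(\log n)^{-1-1/\tau}$. For a constant $K$, let $\mathcal E=\{\|\Lambda\|_{C^\alpha}\le(K\log n)^{1/\tau}\}$.

On $\mathcal E$, we have $\theta=O(1/\log n)$. Lemma 2.2(a) and (c) apply with bounded exponential factors and with $\theta\le C\eta(1+\|\Lambda\|_{C^\alpha})$. By the Cauchy–Schwarz inequality, $E\{W^4(1+\|\Lambda\|_{C^\alpha})^2\}\le C$. The contribution of $\mathcal E$ to (A4) is therefore $O(R_n^0)$.

Off $\mathcal E$, Lemma 2.2(b) gives $E'\hat F^2\le W^4n^{C}$, where $C$ does not depend on $K$. The contribution to either term of (A4) is at most $Cn^CP(\mathcal E^c)^{1/2}$. Since $P(\mathcal E^c)\le Bn^{-K/B}$, this is $O(1/n)$ for large $K$. Lemma 2.3 gives the bounds for $\mathcal S$. ∎

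**Proof of Theorem 2.3.** The upper bounds follow from Theorem 2.1(iii), and a lower bound for $\int\mu$ is also one for $\mu$. Fix $L\ge2$. In this proof, constants may depend on $L$ and $\alpha'$.

*Step 1: Construction.* Divide $[0,1]$ into cells of length $h$, where

$$1/h=\lceil n^{1/\{(2\alpha+1)L-2\}}\rceil.$$

Since $m=n^{o(1)}$, we have $m^Lh\to0$. Let $\varphi_1:[0,1]\to[0,1]$ be smooth, compactly supported in $(0,1)$ and equal to $1$ on $[1/3,2/3]$. Let $\varphi_2\ge0$ be smooth, nonzero and supported in $[1/3,2/3]$.

Put $\bar\lambda=(a+b)/2$ and $\delta=c_1h^\alpha$. Apply Lemma A.1 on $[\bar\lambda-\delta,\bar\lambda+\delta]$. The value of $\rho$ for this interval is at most $2\bar\lambda/\delta$, so $\sigma_0\ge ch^{\alpha L}$.

Independently in each cell $[jh,(j+1)h]$, draw $\lambda$ from $|\sigma|$ and set

$$\Lambda(t)=\bar\lambda+(\lambda-\bar\lambda)\varphi_1(t/h-j),\qquad X(t)=c_1h^{\alpha'}s\,\varphi_2(t/h-j).$$

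Here $s=\operatorname{sign}\sigma(\{\lambda\})$ under the first hypothesis, and $s$ has the opposite sign under the second. Let $Y$ be constant. For small $c_1$, both hypotheses satisfy the assumptions. Since $Es=\pm\sigma_0$, their values of $\int\mu$ differ by at least $ch^{\alpha'+\alpha L}$.

*Step 2: The information in one cell.* Let $N$ be the number of visits in the cell, and let $\mathcal E$ be the event that some visit falls in its middle third. Reveal $s$ when $\mathcal E$ occurs. The actual data can be generated from the visit times and this additional information. Off $\mathcal E$, the two hypotheses give the same law.

Relative to a Poisson process of rate $m\bar\lambda$, the visit times given $\lambda$ have likelihood

$$\mathcal L_\lambda=e^{-wu}\prod_{i=1}^N(1+u\varphi_{1i}),\qquad u=\lambda/\bar\lambda-1,\quad w=m\bar\lambda h\int\varphi_1,$$

where the $\varphi_{1i}$ are the values of the rescaled $\varphi_1$ at the visits. For large $n$, we have $mh\le1$ and $|u|\le1/2$, so $\mathcal L_\lambda\ge c2^{-N}$. On $\mathcal E$, the joint densities of the times and $s$ are

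$$\frac12\int\mathcal L_\lambda\,d|\sigma|\ \pm\ \frac s2\int\mathcal L_\lambda\,d\sigma.$$

On this event, one factor of $\mathcal L_\lambda$ equals $\lambda/\bar\lambda$. Write $\mathcal L_\lambda=(\lambda/\bar\lambda)\Xi(u)$. The measure $\sigma$ annihilates $\lambda$ times the Taylor polynomial of $\Xi$ of degree $L-1$. On the complex circle of radius $R=(mh)^{-1/2}\ge1$, we have $|\Xi|\le C(1+R)^N$. Cauchy's bound for the Taylor remainder gives

$$\Big|\int\mathcal L_\lambda\,d\sigma\Big|\le C(\delta/R)^L(1+R)^N.$$

Bound the squared Hellinger distance by $\int(p_+-p_-)^2/(p_++p_-)$, where $p_\pm$ are the two densities. With $N$ Poisson of mean $m\bar\lambda h$, this is at most

$$C(\delta/R)^{2L}E\big[\{2(1+R)^2\}^N\big]\le C(\delta/R)^{2L}e^{8\bar\lambda}\le C(mh^{2\alpha+1})^L.$$

*Step 3: Conclusion.* The sample consists of $n/h$ independent cells. The squared Hellinger distance between the two sample laws is therefore at most

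$$Cnm^Lh^{(2\alpha+1)L-1}\le Cm^Lh\to0.$$

By Le Cam's inequality, the minimax risk for $\int\mu$ is at least

$$ch^{2\alpha'+2\alpha L}\ge c\,n^{-(2\alpha'+2\alpha L)/\{(2\alpha+1)L-2\}}.$$

As $L\to\infty$, the exponent tends to $-2\alpha/(2\alpha+1)$. Since $L$ was arbitrary, the theorem follows. ∎
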